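\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Rank and genus of isospectral manifolds]{On the rank and the Heegaard genus of isospectral hyperbolic three-manifolds}
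\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace spectrum of a closed hyperbolic $3$-manifold gives a lower bound for its Heegaard genus. We show that it determines neither the Heegaard genus nor the rank of the fundamental group, even up to a bounded factor. More precisely, we construct finite families of strongly isospectral closed hyperbolic $3$-manifolds whose ranks and genera approximate any prescribed ratios. We also find pairs in which the rank of one member grows at least like the power $3/2$ of the genus of the other. The examples are covers modelled on the points and on the lines of a finite projective plane.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Two basic measures of the complexity of a closed, connected, orientable $3$-manifold $M$ are its Heegaard genus $g(M)$ and the least number $\rank(M)$ of generators of $\pi_1(M)$. They satisfy $\rank(M)\leq g(M)$. If $M$ is hyperbolic, with Cheeger constant $h$ and first positive eigenvalue $\lambda_1$, then inequalities of Buser \cite{Buser} and Lackenby \cite{Lackenby} give
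\[
\lambda_1\leq 4h+10h^2,\qquad h\cdot\vol(M)\leq 8\pi\,(g(M)-1).
\]
The spectrum determines the volume, so it bounds the genus from below. This raises an instance of Kac's question \cite{Kac}: can one hear the Heegaard genus, or the rank, of a hyperbolic $3$-manifold, at least approximately? To our knowledge it was not known whether either invariant can differ at all between isospectral hyperbolic $3$-manifolds.

We call closed hyperbolic manifolds $\Gamma_i\backslash\HH^3$ \emph{strongly isospectral} if the representations $L^2(\Gamma_i\backslash\PSL_2(\CC))$ are unitarily equivalent. Such manifolds have the same Laplace spectrum on forms of every degree. All closed hyperbolic manifolds below are connected and orientable. Our main result says that the spectrum imposes no approximate constraint on ratios of ranks or of genera.

\begin{theorem}[See \S\ref{sec:application} below]
\label{thm:ratios}
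Let $r_1,\ldots,r_n$ and $\varepsilon$ be positive real numbers. There are strongly isospectral closed hyperbolic $3$-manifolds $M_1,\ldots,M_n$ and a number $\lambda>0$ such that, for all $i$,
\[
\lambda r_i\leq \rank(M_i)\leq g(M_i)\leq(1+\varepsilon)\lambda r_i.
\]
\end{theorem}

For pairs we have the following explicit estimates.

\begin{theorem}[See \S\ref{sec:application} below]
\label{thm:pairs}
There is an absolute constant $C$ with the following property. Let $p$ be a prime, let $N=p^2+p+1$, and let $k$ be a positive multiple of $p$. Then some closed hyperbolic $3$-manifold has two strongly isospectral covers $M'$ and $M''$ of degree $N$ with
\begin{align*}
2k(2p+1)&\leq\rank(M')\leq g(M')\leq 2k(2p+1)+CN,\\
2k(p^2+2)&\leq\rank(M'')\leq g(M'')\leq 2k(p^2+2)+CN.
\end{align*}
\end{theorem}

Taking $k=p$, we obtain pairs of unbounded genus with
\begin{equation}
\label{eq:power}
\rank(M'')\geq c\cdot g(M')^{3/2}
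\end{equation}
for an absolute constant $c>0$. Taking $p=2$, we obtain $7$-fold covers whose ranks and genera are $10k+O(1)$ and $12k+O(1)$. Seven is the smallest degree in which Sunada's method produces non-isomorphic covers \cite{Perlis}. We do not decide whether $g(M'')$ is bounded by \emph{some} function of $g(M')$ for all isospectral pairs.

In \S\ref{sec:sunada} we recall that the group of translations $U\cong\FF_p^2$ has orbits of very different sizes on the points and on the lines of the projective plane over $\FF_p$. In \S\ref{sec:bundle} we construct a surface bundle with a regular $U$-cover, such that $p$ of the intermediate covers of degree $p$ have about as large a rank as the whole cover of degree $p^2$. For each of them this is detected by homology modulo a different prime. In \S\ref{sec:manifold} we insert copies of this bundle into a closed hyperbolic manifold. In \S\ref{sec:rank} we add up the contributions of the different primes by means of Grushko's theorem. Heegaard splittings of matching genus are constructed in \S\ref{sec:heegaard}.

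\subsection*{Related work}
The first isospectral, non-isometric hyperbolic $3$-manifolds are due to Vign\'eras \cite{Vigneras}. Sunada \cite{Sunada} introduced the covering method used here, and Reid \cite{Reid} applied it to hyperbolic $3$-manifolds. Points and lines of finite projective planes are a classical source of such covers, see \cite{Perlis,BT}. The closest earlier results known to us are those of Bartel and Page \cite{BP16,BP19}, who showed that isospectral hyperbolic $3$-manifolds can have different torsion in their first homology. Homology bounds the rank and the genus only from below, so this does not by itself separate either invariant.

In dimension at least four, and without a curvature condition, it is easy to make ranks differ. Every finite group is then a fundamental group, and Sunada's method applies to any two groups of exponent $p$ and equal order. This argument is not available for hyperbolic $3$-manifolds. Finally, rank and genus can differ for hyperbolic $3$-manifolds by work of Li \cite{Li}, so the questions for the two invariants are distinct.

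\section{Sunada's method and the projective plane}
\label{sec:sunada}

Let $M=\Gamma\backslash\HH^3$ be a closed hyperbolic $3$-manifold. A finite $\Gamma$-set $X$ determines a cover of $M$ with fibre $X$, whose components correspond to the orbits. We use Sunada's theorem \cite{Sunada} in the following form.

\begin{lemma}
\label{lem:sunada}
Let $X$ and $X'$ be finite transitive $\Gamma$-sets on which every element of $\Gamma$ has the same number of fixed points. Then the corresponding covers are strongly isospectral.
\end{lemma}
\begin{proof}
The representations $\CC[X]$ and $\CC[X']$ factor through a common finite quotient and have the same character, so they are equivalent. By induction in stages, inducing them to $\PSL_2(\CC)$ gives the $L^2$ spaces associated with the two covers.
\end{proof}

Fix a prime $p$ and put $N=p^2+p+1$. Let $\shP$ and $\shL$ be the sets of points and of lines in the projective plane over $\FF_p$. Both have $N$ elements and are acted on by $G=\GL_3(\FF_p)$. Let $U\cong\FF_p^2$ be the subgroup consisting of the maps
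\[
(x,y,z)\longmapsto(x+\alpha z,\ y+\beta z,\ z).
\]

\begin{lemma}
\label{lem:plane}
The following statements hold.
\begin{enumerate}
\item Every element of $G$ fixes as many points as lines.
\item Some cyclic subgroup $\langle\zeta\rangle\subset G$ is transitive on both $\shP$ and $\shL$.
\item As a $U$-set, $\shP$ consists of one free orbit and $p+1$ fixed elements.
\item As a $U$-set, $\shL$ consists of one fixed element and one orbit $U/V$ for each of the $p+1$ subgroups $V$ of order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
A matrix and its transpose have eigenspaces of equal dimensions, which gives (1). For (2), identify $\FF_p^3$ with $\FF_{p^3}$ and let $\zeta$ be multiplication by a generator of $\FF_{p^3}^\times$. Then $\langle\zeta\rangle$ is transitive on $\shP$, and so on $\shL$ by (1) and the orbit counting formula. The group $U$ acts by translations on the affine plane $z\neq0$ and fixes the line $z=0$ pointwise. This gives (3). The orbits of the remaining lines are the $p+1$ parallel classes, and the stabiliser of such a line is the group of translations in its direction. This gives (4).
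\end{proof}

\section{The surface bundle $Y$}
\label{sec:bundle}

In this section $k$ is a positive multiple of $p$. We fix distinct primes $\ell_0,\ldots,\ell_{p-1}$ and let $L$ be their product. Homology has integer coefficients unless otherwise indicated, and diffeomorphisms of surfaces preserve orientation.

\begin{construction}
\label{con:surface}
In the torus $\RR^2/\ZZ^2$ choose small round discs $D_0,\ldots,D_k$, centred at the points $(0,i/(k+1))$, with disjoint projections to the second coordinate. Replace each $D_i$ by a copy $Q_i$ of a one-holed torus. This gives a closed surface $\Sigma$ of genus $k+2$. The cover $\RR^2/(p\ZZ\times\ZZ)\to\RR^2/\ZZ^2$ induces a cyclic cover $\tilde\Sigma\to\Sigma$, where $\tilde\Sigma$ has genus $p(k+1)+1$. Let $\tau$ be the deck transformation given by translation by $(1,0)$.

Choose a disc in the torus which contains $D_1,\ldots,D_k$ in its interior and misses $D_0$. It determines a subsurface $\Sigma_0\subset\Sigma$ of genus $k$ with one boundary component, whose preimage in $\tilde\Sigma$ consists of $p$ copies of $\Sigma_0$. After choosing one copy, the first homology groups of $\Sigma_0$ and of its preimage are
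\[
H=\bigoplus_{i=1}^kH_1(Q_i)\qquad\text{and}\qquad A=H\otimes\ZZ[\tau]/(\tau^p-1).
\]
Their intersection forms are unimodular, so they are orthogonal summands of $H_1(\Sigma)$ and $H_1(\tilde\Sigma)$ respectively. We write
\[
\kappa\colon H_1(\Sigma)\to H,\qquad\tilde\kappa\colon H_1(\tilde\Sigma)\to A
\]
for the orthogonal projections. They vanish on the homology of $Q_0$ and of its lifts.
\end{construction}

\begin{lemma}
\label{lem:monodromy}
There is a diffeomorphism $\varphi$ of $\Sigma$ in a pseudo-Anosov mapping class, with a lift $\tilde\varphi$ commuting with $\tau$, such that
\begin{equation}
\label{eq:congruences}
\kappa\varphi_*\equiv\kappa\pmod L,\qquad
\tilde\kappa\tilde\varphi_*\equiv\tau^a\tilde\kappa\pmod{\ell_a}\quad\text{for }0\leq a<p.
\end{equation}
\end{lemma}
\begin{proof}
Choose a smooth function $f\colon\RR/\ZZ\to\RR$ which equals $i$ near the projection of $D_i$, for $0\leq i\leq k$. The shear $(x,y)\mapsto(x+f(y),y)$ of the torus is the identity near each $D_i$. Hence it defines a diffeomorphism $\delta$ of $\Sigma$ which is the identity on each $Q_i$. The same formula defines a lift $\tilde\delta$, which commutes with $\tau$ and agrees with $\tau^i$ over $Q_i$.

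Let $S\in\Sp(H)$ be the cyclic shift taking $H_1(Q_i)$ to $H_1(Q_{i+1})$, with indices in $\{1,\ldots,k\}$ read modulo $k$. We let it act on $A$ as $S\otimes1$. Since $p$ divides $k$, we have
\begin{equation}
\label{eq:commutator}
\tilde\delta_*S\tilde\delta_*^{-1}=\tau S\quad\text{on }A.
\end{equation}
The mapping class group of $\Sigma_0$ relative to its boundary surjects onto $\Sp_{2k}(\ZZ)$, and hence onto $\Sp_{2k}(\ZZ/L)=\prod_a\Sp_{2k}(\FF_{\ell_a})$, see \cite[Chapter~6]{FM}. We can therefore choose a diffeomorphism $\sigma$, supported in $\Sigma_0$, which acts on $H/\ell_aH$ as $S^a$ for every $a$. Let $\tilde\sigma$ be its lift supported over $\Sigma_0$, and put
\[
\varphi_0=\delta\sigma\delta^{-1}\sigma^{-1},\qquad
\tilde\varphi_0=\tilde\delta\tilde\sigma\tilde\delta^{-1}\tilde\sigma^{-1}.
\]
The maps $\delta$ and $\sigma$ preserve $H$ and the intersection form, so they commute with $\kappa$. Likewise $\tilde\delta$, $\tilde\sigma$ and $\tau$ commute with $\tilde\kappa$. As $\delta$ acts trivially on $H$, so does $\varphi_0$. By \eqref{eq:commutator}, $\tilde\varphi_0$ acts on $A/\ell_aA$ as $\tilde\delta_*S^a\tilde\delta_*^{-1}S^{-a}=\tau^a$. Thus $\varphi_0$ satisfies \eqref{eq:congruences}.

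A mapping class acting trivially on $H_1(\Sigma,\ZZ/pL)$ lifts to $\tilde\Sigma$. Its lifts commute with $\tau$ and differ by powers of $\tau$. Those classes for which, in addition, some lift acts trivially on $H_1(\tilde\Sigma,\ZZ/L)$ form a subgroup $K$ of finite index in $\Mod(\Sigma)$. Every class in $K\varphi_0$ satisfies \eqref{eq:congruences} for a suitable lift. By a theorem of Maher \cite{Maher}, the lazy simple random walk on $\Mod(\Sigma)$, for a finite symmetric generating set, is at a pseudo-Anosov class with probability tending to one. The same walk equidistributes on the finite set $K\backslash\Mod(\Sigma)$. Hence $K\varphi_0$ contains a pseudo-Anosov class.
\end{proof}

\begin{construction}
\label{con:bundle}
Let $Y=\Sigma\times[0,1]/(x,1)\sim(\varphi(x),0)$. Consider the commuting transformations $\tau(x,t)=(\tau x,t)$ and $T(x,t)=(\tilde\varphi(x),t-1)$ of $\tilde\Sigma\times\RR$, and put
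\[
\widehat Y=(\tilde\Sigma\times\RR)/\langle T^p\rangle.
\]
The group $\langle\tau,T\rangle/\langle T^p\rangle\cong\FF_p^2$ acts freely on $\widehat Y$ with quotient $Y$. Identifying it with $U$, we obtain an epimorphism $\pi_1(Y)\to U$. The subgroups of order $p$ are $\langle\tau\rangle$ and $\langle\tau^{-a}T\rangle$ for $0\leq a<p$. We denote the corresponding quotients of $\widehat Y$ by $Y_\infty$ and $Y_a$. All these manifolds are mapping tori, as recorded in the following table, whose last column defines a number $b$ for each of them.
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{cover}&\text{degree}&\text{fibre}&\text{monodromy}&b\\ \hline
Y&1&\Sigma&\varphi&2k\\
Y_\infty&p&\Sigma&\varphi^p&2k\\
Y_a&p&\tilde\Sigma&\tau^{-a}\tilde\varphi&2kp\\
\widehat Y&p^2&\tilde\Sigma&\tilde\varphi^p&2kp
\end{array}
\end{equation}
Let $B=Q_0\times[1/3,2/3]\subset Y$. This is a handlebody of genus two, over which all these covers are trivial. For each cover $Z$ in \eqref{eq:table}, let $Z^\circ$ be the complement in $Z$ of the interiors of the lifts of $B$.
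\end{construction}

\begin{lemma}
\label{lem:quotients}
For each $Z$ in \eqref{eq:table} there are a prime $\ell$ and an epimorphism $\pi_1(Z^\circ)\to\FF_\ell^{\,b(Z)}$ which is trivial on every boundary component.
\end{lemma}
\begin{proof}
A homomorphism from the first homology of the fibre to an abelian group extends to the fundamental group of the mapping torus if it is invariant under the monodromy. By \eqref{eq:congruences}, this applies to $\kappa$ modulo $\ell_0$ for $Y$ and $Y_\infty$, to $\tilde\kappa$ modulo $\ell_a$ for $Y_a$, and to $\tilde\kappa$ modulo $\ell_0$ for $\widehat Y$. The restriction to $\pi_1(Z^\circ)$ is surjective, because $Z^\circ$ contains a whole fibre.

Each lift of $B$ can be homotoped into the reference fibre, onto the image of $Q_0$ under a power of $\varphi$, or onto the image of a lift of $Q_0$ under a power of $\tilde\varphi$. By \eqref{eq:congruences} the homomorphism vanishes there. It therefore vanishes on the boundary of each lift of $B$.
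\end{proof}

\section{The hyperbolic manifold $M$ and its covers}
\label{sec:manifold}

We use two standard facts, for which see \cite{SW,Serre}. First, a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical. Second, if $\ZZ^2$ acts on a tree without inversions and fixes no vertex, then it acts by translations on an invariant line. In that case some element translates the line non-trivially, and some non-trivial element fixes it pointwise.

\begin{lemma}
\label{lem:drilled}
The manifold $Y^\circ$ is aspherical, its boundary is $\pi_1$-injective, and $\pi_1(Y^\circ)$ does not contain $\ZZ^2$.
\end{lemma}
\begin{proof}
Write $Q=Q_0$, let $R$ be the closure of $\Sigma\setminus Q$, and let $q$ be the class of their common boundary. Then $\pi_1(\Sigma)=\pi_1(Q)*_{\langle q\rangle}\pi_1(R)$. The manifold $Y^\circ$ is obtained from a thickened copy of $\Sigma$ by attaching $R\times[1/3,2/3]$ along its two ends. So it is aspherical, and
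\[
\pi_1(Y^\circ)=\langle\,\pi_1(\Sigma),s\mid srs^{-1}=\varphi_*(r)\text{ for }r\in\pi_1(R)\,\rangle.
\]
The group $\pi_1(\partial Y^\circ)$ is an amalgam of two copies of $\pi_1(Q)$ along $\langle q\rangle$, and these map isomorphically to $\pi_1(Q)$ and $s^{-1}\varphi_*(\pi_1(Q))s$. Since $\pi_1(Q)\cap\pi_1(R)=\langle q\rangle$, a reduced word in the amalgam maps to a reduced word in the HNN extension. By Britton's lemma, the boundary is $\pi_1$-injective.

The subgroup $\pi_1(R)$ is malnormal in $\pi_1(\Sigma)$. Indeed, for a hyperbolic metric in which $\partial R$ is geodesic, the lifts of $R$ to $\HH^2$ are disjoint closed convex sets, and each contains the axis of any non-trivial deck transformation preserving it. Hence $\varphi_*(\pi_1(R))$ is malnormal too. Orient the edges of the Bass--Serre tree by $s$. Malnormality says that a non-trivial element cannot fix two edges entering the same vertex, nor two edges leaving the same vertex.

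Suppose that $\ZZ^2\subset\pi_1(Y^\circ)$. It fixes no vertex, since $\pi_1(\Sigma)$ does not contain $\ZZ^2$. So it contains an element $u\neq1$ fixing a line pointwise, and an element $v$ translating that line. By the previous paragraph, the edges of the line are coherently oriented. Hence the exponent sum of $s$ in $v$ is non-zero. The map $\pi_1(Y^\circ)\to\pi_1(Y)$ is injective on vertex groups, so $u$ maps to a non-trivial element of the fibre group. The images of $u$ and $v$ then generate a copy of $\ZZ^2$ in $\pi_1(Y)$. This is impossible, because $Y$ is a closed hyperbolic manifold by Thurston's theorem on pseudo-Anosov mapping tori \cite{Thurston}.
\end{proof}

\begin{lemma}
\label{lem:connector}
For each $n\geq1$ there is a compact, connected, orientable hyperbolic $3$-manifold $W_n$, whose boundary is totally geodesic and consists of $n$ surfaces of genus two, together with an epimorphism from $\pi_1(W_n)$ to the free group $F_n$ which is trivial on every boundary component.
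\end{lemma}
\begin{proof}
Remove $n$ open balls from $\#_n(S^1\times S^2)$, and choose two small boundary-parallel arcs at each boundary sphere. Myers \cite{Myers} proved that a non-empty proper $1$-manifold in a compact, connected, orientable $3$-manifold, meeting each boundary sphere at least twice, is homotopic relative to its endpoints to one whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. Let $W_n$ be the exterior obtained in this way from our $2n$ arcs. By Thurston's hyperbolisation theorem \cite{Thurston}, it carries a hyperbolic metric with totally geodesic boundary.

The map $\pi_1(W_n)\to\pi_1(\#_n(S^1\times S^2))=F_n$ is surjective by general position. Each boundary component bounds a handlebody made of a ball and two thickened arcs. The loops in this handlebody are null-homotopic in $\#_n(S^1\times S^2)$, by the choice of the arcs.
\end{proof}

We fix $W_n$ once and for all. In particular it does not depend on $p$.

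\begin{construction}
\label{con:manifold}
Let $k_1,\ldots,k_n$ be positive multiples of $p$, and let $E_j$ be the manifold $Y^\circ$ of Construction~\ref{con:bundle} for $k=k_j$. Glue $E_j$ to the $j$th boundary component of $W_n$, by any diffeomorphism, to obtain a closed orientable manifold
\[
M=W_n\cup E_1\cup\cdots\cup E_n.
\]
We define a homomorphism $\mu\colon\pi_1(M)\to G^n$ piece by piece.
\begin{enumerate}
\item On $\pi_1(E_j)$ it is the epimorphism onto the subgroup $U$ of the $j$th factor given by Construction~\ref{con:bundle}.
\item On $\pi_1(W_n)$ it factors through $F_n$, and sends the $j$th free generator to the element $\zeta$ of the $j$th factor.
\end{enumerate}
These maps are trivial on the gluing surfaces, so they combine by van Kampen's theorem. For a subset $I\subset\{1,\ldots,n\}$, let
\[
X_I=X_1\times\cdots\times X_n,\qquad
X_j=\begin{cases}\shL&j\in I,\\ \shP&j\notin I,\end{cases}
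\]
and let $M_I\to M$ be the cover of degree $N^n$ defined by the action of $\pi_1(M)$ on $X_I$ through $\mu$.
\end{construction}

\begin{proposition}
\label{pro:hyperbolic}
The manifold $M$ is hyperbolic, and the covers $M_I$ are connected and strongly isospectral.
\end{proposition}
\begin{proof}
The universal cover of $W_n$ is a convex subset of $\HH^3$ bounded by disjoint planes. Every non-trivial deck transformation is loxodromic, and its axis lies in any boundary plane which it preserves. Thus $W_n$ is aspherical with $\pi_1$-injective boundary, $\pi_1(W_n)$ does not contain $\ZZ^2$, and no non-trivial element preserves two boundary planes. Together with Lemma~\ref{lem:drilled}, this shows that $M$ is aspherical.

Consider the Bass--Serre tree of the decomposition of $M$. No vertex group contains $\ZZ^2$. Every line in the tree passes through a vertex corresponding to $W_n$, and two distinct edges at such a vertex have stabilisers with trivial intersection. So no non-trivial element fixes a line pointwise, and $\pi_1(M)$ does not contain $\ZZ^2$. By geometrisation, a closed orientable aspherical $3$-manifold with this property is hyperbolic, see \cite[Chapter~1]{AFW}.

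The image of $\mu$ contains $\langle\zeta\rangle^n$, which is transitive on each $X_I$. By Lemma~\ref{lem:plane}(1), the number of fixed points of an element of $G^n$ on $X_I$ does not depend on $I$. Now apply Lemma~\ref{lem:sunada}.
\end{proof}

Parts (3) and (4) of Lemma~\ref{lem:plane} describe the preimage of $E_j$ in $M_I$. In the notation of \eqref{eq:table}, with $k=k_j$, it consists of $N^{n-1}$ disjoint copies of
\begin{equation}
\label{eq:pieces}
\begin{cases}
\ \widehat Y^\circ\ \sqcup\ (p+1\text{ copies of }Y^\circ)&\text{if }j\notin I,\\[2pt]
\ Y^\circ\sqcup Y_\infty^\circ\sqcup Y_0^\circ\sqcup\cdots\sqcup Y_{p-1}^\circ&\text{if }j\in I.
\end{cases}
\end{equation}

\section{The rank of $\pi_1(M_I)$}
\label{sec:rank}

Define
\begin{equation}
\label{eq:weight}
w_I=2N^{n-1}\Big((2p+1)\sum_{j\notin I}k_j+(p^2+2)\sum_{j\in I}k_j\Big).
\end{equation}
By \eqref{eq:table} and \eqref{eq:pieces}, this is the sum of the numbers $b(Z)$ over all components $Z^\circ$ of the preimage of $E_1\sqcup\cdots\sqcup E_n$ in $M_I$.

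\begin{proposition}
\label{pro:rank}
We have $\rank(M_I)\geq w_I$.
\end{proposition}
\begin{proof}
Cutting $M_I$ along the preimage of $\partial W_n$ expresses $\pi_1(M_I)$ as the fundamental group of a graph of groups. On the vertex group of each component $Z^\circ$, take the epimorphism onto $\FF_{\ell(Z)}^{\,b(Z)}$ given by Lemma~\ref{lem:quotients}. On the vertex groups lying over $W_n$, and on the stable letters, take the trivial map. All these maps are trivial on the edge groups. They therefore define an epimorphism from $\pi_1(M_I)$ onto the free product of the groups $\FF_{\ell(Z)}^{\,b(Z)}$, with one factor for each component. Grushko's theorem states that rank is additive under free products, see \cite{SW}. Hence this quotient has rank $\sum b(Z)=w_I$.
\end{proof}

\begin{remark}
\label{rem:homology}
The groups $H_*(M_I,\ZZ[1/p])$ do not depend on $I$. To see this, let $D$ be the matrix of non-incidence between lines and points, and let $J$ be the matrix with all entries one. A line misses $p^2$ points, and the union of two distinct lines misses $p^2-p$ points. So $DD^t=p\cdot\mathrm{Id}+(p^2-p)J$, whose eigenvalues are $p$ and $p^4$. Thus $D$ is an isomorphism of $G$-modules $\ZZ[1/p][\shP]\to\ZZ[1/p][\shL]$, and Shapiro's lemma gives the claim. Homology modulo a single prime $\ell\neq p$ therefore cannot distinguish the ranks of the $M_I$. This is the reason for using a different prime for each $Y_a$.
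\end{remark}

\section{Heegaard splittings}
\label{sec:heegaard}

Suppose that a closed, connected, orientable $3$-manifold has a handle decomposition with $h_0$ handles of index zero and $h_1$ handles of index one. After the handles are reordered by index, these form one side of a Heegaard splitting of genus $h_1-h_0+1$. To bound $g(M_I)$ it is therefore enough to count handles in each piece.

\begin{lemma}
\label{lem:handles}
Let $Z$ be a cover in \eqref{eq:table}, of degree $e$ and with fibre $F$ of genus $\gamma$. Then $Z^\circ$ has a handle decomposition with one $0$-handle and $2\gamma+2e+1$ handles of index one.
\end{lemma}
\begin{proof}
Begin with a product neighbourhood of a fibre which misses the $e$ lifts of $B$. It has one $0$-handle, $2\gamma$ handles of index one, and one $2$-handle. Enlarge it on one side, moving once around the base circle.

Each lift of $B$ has the form $Q\times[t_1,t_2]$ for a one-holed torus $Q\subset F$. Two of the intervals $[t_1,t_2]$ are either equal or disjoint. From level $t_1$ to level $t_2$ we add only a collar on a subsurface of the boundary, namely on the complement of the tori $Q$ at that level. This does not change the manifold. On passing level $t_2$ we add a further collar and, for each such $Q$, a product $Q\times[t_2,t_2+\eta]$ attached along $\partial Q\times[t_2,t_2+\eta]$. The surface $Q$ is built from a collar of its boundary by attaching two $1$-handles and a $2$-handle. So each lift of $B$ contributes two $1$-handles and a $2$-handle.

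Finally we close up by attaching $F\times[0,1]$ along $F\times\{0,1\}$. This adds one $1$-handle, $2\gamma$ handles of index two, and one $3$-handle.
\end{proof}

\begin{theorem}
\label{thm:main}
There is a constant $C_n$, depending only on $n$, such that for all $p$, all $k_1,\ldots,k_n$ as in Construction~\ref{con:manifold}, and all $I$,
\[
w_I\leq\rank(M_I)\leq g(M_I)\leq w_I+C_nN^n.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{pro:rank}, only the last inequality remains. Fix a handle decomposition of $W_n$ relative to its boundary, with no $0$-handles and with $c_n$ handles of index one. Build the preimages of the $E_j$ as in Lemma~\ref{lem:handles}, and then attach the lifts of the handles of $W_n$. Each component $Z^\circ$ has one $0$-handle, so
\begin{equation}
\label{eq:genus}
g(M_I)\leq1+c_nN^n+\sum_{Z^\circ}\big(2\gamma(Z)+2e(Z)\big).
\end{equation}
In either line of \eqref{eq:pieces} the degrees $e(Z)$ add up to $N$. The sums of the numbers $2\gamma(Z)$ in the two lines are, respectively,
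\begin{align*}
2\big(p(k+1)+1\big)+2(p+1)(k+2)&=2k(2p+1)+6p+6,\\
4(k+2)+2p\big(p(k+1)+1\big)&=2k(p^2+2)+2p^2+2p+8.
\end{align*}
Both $6p+6$ and $2p^2+2p+8$ are at most $3N$, since $p\geq2$. There are $N^{n-1}$ copies of \eqref{eq:pieces} for each $j$, so the sum in \eqref{eq:genus} is at most $w_I+5nN^n$. We may take $C_n=c_n+5n+1$.
\end{proof}

\subsection{Application to isospectral families}
\label{sec:application}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take $n=1$, $k_1=k$, $M'=M_\varnothing$ and $M''=M_{\{1\}}$. Proposition~\ref{pro:hyperbolic} and Theorem~\ref{thm:main} give the result with $C=C_1$.
\end{proof}

For $k=p$ we get $\rank(M'')\geq2p^3$ and $4p^2\leq g(M')\leq(C+4)N\leq2(C+4)p^2$. This proves \eqref{eq:power}.

\begin{proof}[Proof of Theorem~\ref{thm:ratios}]
Put $\alpha=2p+1$ and $\beta=(p-1)^2$, so that $\alpha+\beta=p^2+2$. By \eqref{eq:weight},
\[
w_{\{i\}}=2N^{n-1}\Big(\beta k_i+\alpha\sum_jk_j\Big).
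\]
The linear system $\beta x_i+\alpha\sum_jx_j=r_i$, for $1\leq i\leq n$, has the solution
\[
x_i=\frac1\beta\Big(r_i-\frac{\alpha}{\beta+n\alpha}\sum_jr_j\Big).
\]
Since $\alpha/\beta\to0$ as $p\to\infty$, we can fix a prime $p$ for which all $x_i$ are positive. For $t>0$ set $k_i=p\lceil tx_i\rceil$ and $\lambda=2N^{n-1}pt$, and let $M_i=M_{\{i\}}$. These manifolds are hyperbolic and strongly isospectral by Proposition~\ref{pro:hyperbolic}. Theorem~\ref{thm:main} gives
\[
\lambda r_i\leq\rank(M_i)\leq g(M_i)\leq\lambda r_i+2N^{n-1}p(\beta+n\alpha)+C_nN^n.
\]
The last two terms do not depend on $t$. For $t$ large their sum is at most $\varepsilon\lambda r_i$ for every $i$.
\end{proof}

\end{document}
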